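# Borel summability of the sum over 2-complexes in the Perez–Rovelli spin foam model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the sum over all 2-complexes in the Euclidean Perez–Rovelli model is Borel–Le Roy summable in every non-real direction of the coupling. The action is the original quintic one, and the spin cutoff is removed. The partition function is holomorphic in a sector of opening $5\pi/2$, with no restriction on the size of the coupling, and the spin foam amplitudes determine it. The proof uses a complex contour, built from projections onto convex sets, on which all estimates are independent of the number of modes. We also find the large-order behavior of the series, which shows that it diverges and that the two real directions are singular.

## I. Introduction

A spin foam model describes quantum spacetime through two sums, one over the colorings of a 2-complex and one over the 2-complexes themselves. In four dimensions the amplitudes depend on the complex, so the second sum cannot be dropped. A field theory over a group generates both sums as its Feynman expansion [1].

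Perez and Rovelli [2] introduced such a field theory for the Barrett–Crane vertex [3]. They proved that its fundamental bubble amplitudes are finite, conjectured finiteness at all orders, and raised the question of the full Feynman series. Perez [4] proved the conjecture for the edge amplitude printed in [2]. The action actually gives a larger edge amplitude [5], for which he proved finiteness when every face has at least three edges [6]. Baez, Christensen, Halford and Tsang [5] named the degenerate complexes and the sum over complexes as the remaining problems. Finiteness results for related models are in [7, 8, 9]. All of these concern one complex at a time.

The closest results on the second sum are three-dimensional. Freidel and Louapre [10] proved Borel summability of the Boulatov model after adding a stabilizing interaction and fixing a spin cutoff. Magnen, Noui, Rivasseau and Smerlak [11] determined how that construction scales with the cutoff. In four dimensions, Ben Geloun, Magnen and Rivasseau [12] found a positivity property of the colored Ooguri model at imaginary coupling, and obtained a convergent expansion for its constant modes. Cutoffs have been removed in tensor field theories with stable quartic interactions [13], but those interactions are not simplicial.

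Here we perform both sums for the action of [2], with no added term and no cutoff. To our knowledge this is the first Borel summability theorem for the Feynman series of a four-dimensional spin foam model of gravity.

The interaction is odd, so the integral is oscillatory at imaginary coupling. Summability requires analytic continuation far from the imaginary axis. With finitely many degrees of freedom one obtains this by a complex rotation [14]; for oscillatory integrals on Hilbert spaces see also [15]. However, rotating $\mathcal N$ modes by an angle $\alpha$ costs a factor $(\cos2\alpha)^{-\mathcal N/2}$, which diverges with the cutoff. We rotate only the part of the field that lies outside a suitable convex set. The cost is then controlled by Gaussian isoperimetry, through Borell's decomposition of a Gaussian field into a typical field and a correction of controlled norm [16].

Section II defines the model and states the results. Section III constructs the contour and proves summability. Section IV gives the large-order behavior. The inequalities for the vertex are proved in the appendix.

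## II. Definition of the model

### A. The field theory

The field $\phi(g_1,\dots,g_4)$ is a real function on $SO(4)^4$, invariant under permutations of its arguments and under their simultaneous right translation. Let $P_g$ be the average over this translation, and $P_h$ the average over independent right translations by $SO(3)$. All invariant measures are normalized, and $|\phi|$ is the $L^2$ norm. With $Q=P_gP_hP_g$, the action of [2] is

$$S=\tfrac12|\phi|^2-zV(\phi),\qquad V(\phi)=\int\prod_{1\le a<b\le5}dg_{ab}\ \prod_{a=1}^5(Q\phi)\big((g_{ab})_{b\ne a}\big),\tag{1}$$

where $g_{ba}=g_{ab}$ and $z=-\lambda/5!$. We call $a$ a *leg* of the vertex and $ab$ a *wedge*.

### B. Spin foam formulation

Label the simple representations by $d=2j+1\ge1$. Let $Y_i$, with $i=(d,\mu)$ and $1\le\mu\le d^2$, be real orthonormal spherical harmonics on $S^3$. Let $\chi_d(x,y)=\sin d\vartheta/\sin\vartheta$, where $\vartheta$ is the angle between $x$ and $y$. Then

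$$\sum_\mu Y_{d\mu}(x)Y_{d\mu}(y)=d\,\chi_d(x,y),\qquad \int dg\,Y_i(gx)Y_{i'}(gy)=\delta_{ii'}\frac{\chi_d(x,y)}d.\tag{2}$$

For a function $\psi$ on $(S^3)^4$ put $(\Psi\psi)(g_1,\dots,g_4)=\int dx\,\psi(g_1x,\dots,g_4x)$, so that $Q=\Psi\Psi^*$. By (2), the functions $\Psi(Y_{i_1}\otimes\dots\otimes Y_{i_4})$ are orthogonal, with squared norms

$$\theta=\frac{I(d_1,d_2,d_3,d_4)}{d_1d_2d_3d_4}.\tag{3}$$

Here $I=\int\chi_{d_1}\cdots\chi_{d_4}$ is the dimension of the space of $SU(2)$ intertwiners. A quadruple is *admissible* if $I>0$. In that case the function is an eigenvector of $Q$ with eigenvalue $\theta$.

Let $\phi_{i_1i_2i_3i_4}$ be the components of $\phi$ along the normalized eigenvectors. The kernel of $Q$ decouples, and we discard it. Using (2) on each wedge gives

$$V(\phi)=\sum_{(i_{ab})}c(\mathbf d)\prod_{a=1}^5\phi_{(i_{ab})_{b\ne a}},\qquad c(\mathbf d)=\mathcal B(\mathbf d)\prod_aI_a^{1/2}\prod_{a<b}d_{ab}^{-2}.\tag{4}$$

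In this formula $\mathbf d=(d_{ab})$, $I_a=I((d_{ab})_{b\neq a})$, and

$$\mathcal B(\mathbf d)=\int\prod_adx_a\prod_{a<b}\chi_{d_{ab}}(x_a,x_b)$$

is the Barrett–Crane $10j$-symbol. We call $\mathbf d$ admissible if all five quadruples are.

Let $\mathbb E$ and $\mathbb P$ denote expectation and probability in the free theory. The components of $\phi$ are centered Gaussian variables whose covariance is the symmetrizer on four indices. A diagram $J$ is a pairing of legs into edges, together with a permutation of the four strands of each edge. Its faces are the closed chains of strands and wedges. Each face contributes $d_f^2$ from the sum over $\mu$, so

$$A(J)=\sum_{(d_f)}\prod_fd_f^2\prod_vc(\mathbf d_v)=\sum_{(d_f)}\prod_fd_f^2\prod_e\frac{I_e}{(d_{e1}d_{e2}d_{e3}d_{e4})^2}\prod_v\mathcal B(\mathbf d_v).\tag{5}$$

This is the corrected amplitude of [5, 6]. For even $n$, Wick's theorem expresses $\mathbb E[V^n]$ as $(5n-1)!!$ times the average of $A(J)$ over all labeled diagrams with $n$ vertices. Odd moments vanish.

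### C. Results

Let $\mathcal H_\Lambda$ be the finite-dimensional space of fields with all $d\le\Lambda$, and let $V_\Lambda$ be (4) restricted to these modes. Let $F$ be a polynomial in finitely many modes. The choice $F=1$ gives the partition function, and spin network observables give sums over complexes with boundary. For $\arg z=\pi/2$ define

$$Z^F_\Lambda(z)=\mathbb E\big[Fe^{zV_\Lambda}\big].$$

Let $\mathcal S$ be the sector $|\arg z-\pi/2|<5\pi/4$ on the Riemann surface of the logarithm.

**Theorem 1.**

(a) *As $\Lambda\to\infty$, $V_\Lambda$ converges in every $L^p$, $p<\infty$, to a limit $V$. The functions $Z^F_\Lambda$ continue holomorphically to $\mathcal S$ and converge there locally uniformly. The limit $Z^F$ equals $\mathbb E[Fe^{zV}]$ for $\arg z=\pi/2$.*

(b) *Put $a_n=\mathbb E[FV^n]/n!$. For all $T,\delta>0$ there is a constant $C$ such that*

$$\Big|Z^F(z)-\sum_{n<N}a_nz^n\Big|\le C^{N+1}\,\Gamma(1+3N/2)\,|z|^N\tag{6}$$

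*for all $N\ge0$, $0<|z|\le T$ and $|\arg z-\pi/2|\le5\pi/4-\delta$.*

(c) *The Borel transform $\widehat Z^F(\tau)=\sum_na_n\tau^n/\Gamma(1+3n/2)$ converges near $0$ and continues holomorphically to the upper and lower half-planes. For every $z$ with $0<\arg z<\pi$,*

$$Z^F(z)=\int_0^\infty e^{-x}\,\widehat Z^F(zx^{3/2})\,dx.\tag{7}$$

The proof uses only that $c$ is real and obeys the bound (A3) of the appendix. Theorem 1 therefore also holds for the smaller edge amplitude printed in [2, 4].

**Theorem 2.** *For even $n\to\infty$,*

$$\mathbb E[V^n]=(5n-1)!!\,\big(1+O(1/n)\big).$$

*For $F=1$, the Borel transform has radius of convergence $\tau_*=\frac15\left(\frac3{10}\right)^{3/2}$ and is singular at $\pm\tau_*$.*

## III. The sum over 2-complexes

Throughout this section, constants $C$ and estimates $o(\cdot)$ are uniform in $\Lambda$.

### A. Dyadic decomposition of the vertex

A *box* $\nu$ is a set of colorings of the form $2^{\ell_{ab}}\le d_{ab}<2^{\ell_{ab}+1}$, with integers $\ell_{ab}\ge0$. We keep only the boxes that contain an admissible coloring. Put

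$$|\nu|=\max\ell_{ab},\qquad u_\nu=2^{|\nu|/40}.$$

At most $(k+1)^{10}$ boxes have $|\nu|=k$, so $\sum_\nu(1+|\nu|)u_\nu^{-1}<\infty$.

Let $T_\nu(\phi_1,\dots,\phi_5)$ be the five-linear form on $\mathcal H_\Lambda$ obtained from (4) by restricting $\mathbf d$ to $\nu$ and placing $\phi_a$ on leg $a$. Thus $V_\Lambda(\phi)=\sum_\nu T_\nu(\phi,\dots,\phi)$.

Consider the distinct quadruples $(d_{ab})_{b\ne a}$ that occur in admissible colorings in $\nu$. Let $P_{\nu a}$ be the orthogonal projector onto all modes with these labels, in any order. Let $D_{\nu a}$ be the sum of $\prod_bd_{ab}^2$ over these quadruples, computed without cutoff. The projectors commute, and

$$\operatorname{rank}P_{\nu a}\le D_{\nu a}\le C\,2^{12|\nu|}.$$

The form $T_\nu$ depends on $\phi_a$ only through $P_{\nu a}\phi_a$. Define

- $p_{\nu a}(\phi)$ as the supremum of $|T_\nu|$ with $\phi$ on leg $a$ and unit vectors on the other four legs;
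- $q_{\nu a}(\phi)$ as the supremum of $|T_\nu|$ with a unit vector on leg $a$ and $\phi$ on the other four legs.

Note that $p_{\nu a}$ is a seminorm. Lemmas 3 and 4 of the appendix give

$$|T_\nu(\phi_1,\dots,\phi_5)|\le Cu_\nu^{-5}\prod_a|\phi_a|,\tag{8}$$

$$\mathbb E\,T_\nu(\phi,\dots,\phi)^2+\mathbb E\,q_{\nu a}(\phi)^2\le Cu_\nu^{-10},\tag{9}$$

$$\mathbb E\,p_{\nu a}(\phi)\le Cu_\nu^{-5}/D_{\nu a}.\tag{10}$$

Each $T_\nu$ is independent of $\Lambda$ once $\Lambda$ is large, so (9) implies that $V_\Lambda$ converges in $L^2$. On Gaussian polynomials of bounded degree all $L^p$ norms with $p<\infty$ are equivalent [17]. This proves the first assertion of Theorem 1.

### B. The contour

Call $(\nu,a)$ *low at level* $k\ge0$ if $u_\nu^2D_{\nu a}<4^k$, and *high* otherwise. Let $P_k$ project onto the sum of the ranges of the low $P_{\nu a}$. These projectors increase with $k$, and $P_0=0$.

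Every admissible quadruple occurs on leg 1 of an admissible coloring: take $d_{2b}=d_{1b}$ for $b=3,4,5$, and $d_{34}=d_{35}=d_{45}=1$. Hence, at fixed $\Lambda$, we have $P_k=1$ for large $k$.

For a constant $A\ge1$, define the compact symmetric convex sets

$$K=\big\{\phi\in\mathcal H_\Lambda:\ p_{\nu a}(\phi)\le Au_\nu^{-3}/D_{\nu a},\ \ |P_{\nu a}\phi|^2\le Au_\nu D_{\nu a}\ \text{ for all }\nu,a\big\},$$

$$K_k=K\cap\ker P_k.$$

Let $\mathcal G\subset K$ be the closed set of fields $y$ such that, for all $k,\nu,a$,

$$(1-P_k)y\in K,\qquad q_{\nu a}(y)\le Au_\nu^{-1},\qquad|T_\nu(y,\dots,y)|\le Au_\nu^{-1}.\tag{11}$$

We first check that $\mathcal G$ is likely. Jensen's inequality gives $\mathbb E\,p_{\nu a}((1-P_k)\phi)\le\mathbb E\,p_{\nu a}(\phi)$. Also $\mathbb E|P_{\nu a}(1-P_k)\phi|^2\le D_{\nu a}$. Both quantities vanish when $(\nu,a)$ is low, which is the case for all but $C(1+|\nu|)$ levels. By (9), (10) and Markov's inequality,

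$$\mathbb P(\phi\notin\mathcal G)\le\frac CA\sum_\nu(1+|\nu|)u_\nu^{-1}.$$

Fix $A$, independently of $\Lambda$, so that this is at most $1/2$.

The Gaussian isoperimetric inequality [16] implies that the distance $r$ to a set of standard Gaussian measure at least $1/2$ satisfies

$$\mathbb P(r>x)\le e^{-x^2/2}\qquad(x\ge0)\tag{12}$$

in any dimension. We take $r=\operatorname{dist}(\phi,\mathcal G)$ and put $R=1+r$.

For $y\in\mathcal G$ we have $|P_ky|^2\le b_k^2$, where $b_k^2=A\sum_{\rm low}u_\nu D_{\nu a}$. Each term of $4^{-k}b_k^2$ is at most $Au_\nu^{-1}$ and tends to zero as $k\to\infty$. By dominated convergence and (11),

$$\operatorname{dist}(\phi,K_k)\le r+b_k,\qquad b_k=o(2^k).\tag{13}$$

Let $\eta_k(\phi)$ be the point of the dilated set $2K_k$ nearest to $\phi$, and let $h_k=\phi-\eta_k$. Let $\sigma_k$ be the piecewise linear function on $[1,\infty)$ with nodes $1,2,4,\dots$ that equals $1$ at $2^k$ and $0$ at the other nodes. These functions sum to $1$. For $|\alpha|<\pi/4$ define

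$$h=\sum_k\sigma_k(R)\,h_k,\qquad\eta=\phi-h,\qquad w(\phi)=\eta+e^{-i\alpha}h.\tag{14}$$

The contour is the image of the locally Lipschitz map $w$. If $2^k\le R<2^{k+1}$, only the indices $k$ and $k+1$ contribute. Since $K_{k+1}\subset K_k$, it follows that

$$\eta\in2K_k.\tag{15}$$

In particular, at fixed $\Lambda$, we have $w=e^{-i\alpha}\phi$ outside a compact set.

### C. Estimates on the contour

*The Gaussian factor.* The nearest point satisfies $\langle2x-\eta_j,h_j\rangle\le0$ for every $x\in K_j$. Taking $x=0$ gives $|h_j|^2\le\langle\phi,h_j\rangle$. For general $x\in K_j$,

$$|\phi-x|^2\ge2\langle\phi-x,h_j\rangle-|h_j|^2\ge2\langle\phi,h_j\rangle-\langle\eta_j,h_j\rangle-|h_j|^2=\langle\phi,h_j\rangle.$$

Average with the weights $\sigma_j(R)$. Convexity of $|\cdot|^2$ and (13) give

$$|h|^2\le\langle\phi,h\rangle\le R^2+o(R^2).\tag{16}$$

In particular $|h|\le CR$ and $\langle\eta,h\rangle\ge0$. Write $w\cdot w$ for the complex bilinear square. Since $2(1-\cos\alpha)\le1-\cos2\alpha$,

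$$\begin{aligned}|\phi|^2-\operatorname{Re}w\cdot w&=2(1-\cos\alpha)\langle\eta,h\rangle+(1-\cos2\alpha)|h|^2\\&\le(1-\cos2\alpha)R^2+o(R^2).\end{aligned}\tag{17}$$

*The Jacobian.* The maps $\eta_j$ and $h_j$ are gradients of convex functions, and their sum is the identity. So, almost everywhere, the derivative $\nabla h_j$ is symmetric with spectrum in $[0,1]$. The same holds for $M=\sum_j\sigma_j(R)\nabla h_j$. Now

$$\nabla w=\big[1+(e^{-i\alpha}-1)M\big]+(e^{-i\alpha}-1)\sum_jh_j\otimes\nabla(\sigma_j\circ R).$$

The bracket is a normal matrix with eigenvalues on the chord from $1$ to $e^{-i\alpha}$. Its determinant has modulus at most $1$, and its inverse has norm at most $1/\cos(\pi/8)$.

The last sum has at most three nonzero terms, each of rank one. Their norms are bounded, because $|\nabla(\sigma_j\circ R)|\le2^{1-j}$ and, by (13), $|h_j|\le C2^j$ on the support of $\sigma_j\circ R$. Factoring out the bracket gives

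$$|\det\nabla w|\le C.\tag{18}$$

*The interaction.* We claim that

$$\big|V_\Lambda(h+e^{i\alpha}\eta)-V_\Lambda(h)\big|=o(R^2).\tag{19}$$

Let $2^k\le R<2^{k+1}$ and $s=4^k$. Choose $y\in\mathcal G$ nearest to $\phi$, and write $\eta=y+f$. Then $f\in3K$ by (15). Since $f=(\phi-y)-h$, both $|f|$ and $|h|$ are at most $C\sqrt s$.

Expand the contribution of $T_\nu$ to (19) by multilinearity. Every term has $\eta$ on at least one leg. Because $P_k\eta=0$, the term vanishes unless every leg carrying $\eta$ is high, that is, unless $s\le u_\nu^2D_{\nu a}$ on those legs. In the surviving terms substitute $\eta=y+f$ and expand again. Let $m$ be the number of legs carrying $y$, and write $u=u_\nu$.

- If $m=0$, some high leg $a$ carries $f$. The term is at most
$$C\,p_{\nu a}(f)\,s^2\le Cu^{-3}s^2/D_{\nu a}\le Cu^{-1}s.$$

- If $1\le m\le3$, choose among the legs carrying $y$ one with the largest $D_{\nu a}=D$. Use the bound on $p_{\nu a}(y)$ there, and use $|P_{\nu b}y|^2\le AuD$ on the other $m-1$ such legs. Since $s\le u^2D$, the term is at most
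$$C\,\frac{u^{-3}}D\,(uD)^{(m-1)/2}s^{(5-m)/2}\le C\,\frac{u^{-3}}D\,(u^2D)\,s=Cu^{-1}s.$$

- If $m=4$ or $m=5$, then (11) bounds the term by $Cu^{-1}\sqrt s$.

The left side of (19) is therefore at most $Cs\sum u_\nu^{-1}$, summed over the boxes that have a high leg at level $k$. Each fixed box leaves this sum when $k$ is large, so the sum tends to zero. This proves (19).

Finally, $V_\Lambda(w)=e^{-5i\alpha}V_\Lambda(h+e^{i\alpha}\eta)$. By (8), (16) and (19),

$$|V_\Lambda(w)|\le CR^5.\tag{20}$$

Each fixed mode is bounded on $K$, so we also have $|F(w)|\le CR^{\deg F}$.

### D. Proof of Theorem 1

Write a point of $\mathcal S$ as $z=ite^{5i\alpha}$, with $t>0$ and $|\alpha|<\pi/4$. With $\mathcal N=\dim\mathcal H_\Lambda$, the continuation of $Z^F_\Lambda$ is

$$Z^F_\Lambda(z)=(2\pi)^{-\mathcal N/2}\int_{e^{-i\alpha}\mathcal H_\Lambda}F(w)\,e^{-w\cdot w/2+zV_\Lambda(w)}\,dw.\tag{21}$$

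To see that this is holomorphic, put $w=x/\zeta$ with $\zeta=t^{1/5}e^{i\alpha}$. The exponent becomes $-|x|^2/2\zeta^2+iV_\Lambda(x)$, with $x$ real and $\operatorname{Re}\zeta^{-2}>0$. The identity $\partial_z^nZ^F_\Lambda=Z_\Lambda^{FV_\Lambda^n}$ holds for $\alpha=0$, and hence on all of $\mathcal S$.

The integrand of (21) is a closed form, and the contour (14) differs from $e^{-i\alpha}\mathcal H_\Lambda$ only on a compact set. By Stokes' theorem, applied after mollifying $w$,

$$\partial_z^nZ_\Lambda^F(z)=\mathbb E\Big[F(w)\,V_\Lambda(w)^n\,e^{(|\phi|^2-w\cdot w)/2}\,e^{itV_\Lambda(h+e^{i\alpha}\eta)}\det\nabla w\Big].$$

Since $V_\Lambda(h)$ is real, (19) bounds the second exponential by $e^{t\,o(R^2)}$. Suppose $t\le T$ and $|\alpha|\le\alpha_0<\pi/4$, and choose $\beta$ with $1-\cos2\alpha_0<\beta<1$. Then (17), (18), (20) and (12) give

$$|\partial_z^nZ_\Lambda^F(z)|\le C^{n+1}\,\mathbb E\big[R^{5n+\deg F}e^{\beta r^2/2}\big]\le C^{n+1}\,\Gamma(1+5n/2),\tag{22}$$

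with constants independent of $n$ and $\Lambda$.

For $n=0$ this says that the family $Z^F_\Lambda$ is locally bounded on $\mathcal S$. On the ray $\arg z=\pi/2$ it converges to $\mathbb E[Fe^{zV}]$, because $V_\Lambda\to V$ in $L^2$. Vitali's theorem gives (a).

By dominated convergence in (21), $\partial_z^nZ^F_\Lambda\to\mathbb E[FV_\Lambda^n]$ as $z\to0$ along any ray. Taylor's formula along the ray and (22) give (6) for $Z_\Lambda^F$, since $\Gamma(1+5N/2)/N!\le C^N\Gamma(1+3N/2)$. Letting $\Lambda\to\infty$ gives (b).

For (c) we use Watson's theorem in the following form [18]. Let $\kappa,\epsilon>0$, and let $f$ be holomorphic for $0<|z|\le T$ and $|\arg z-\vartheta|\le\kappa\pi/2+\epsilon$. Suppose that its remainders with respect to $\sum a_nz^n$ are bounded there by $C^{N+1}\Gamma(1+\kappa N)|z|^N$. Then:

- $\hat f(\tau)=\sum a_n\tau^n/\Gamma(1+\kappa n)$ converges near $0$ and continues to a sector around the ray $\arg\tau=\vartheta$;
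- on that ray, $\hat f(\tau)=O\big(e^{(|\tau|/T)^{1/\kappa}}\big)$;
- $f(z)=\int_0^\infty e^{-x}\hat f(zx^\kappa)\,dx$ for $\arg z=\vartheta$ and $|z|<T$.

By (b), the hypotheses hold with $\kappa=3/2$ for every $\vartheta\in(0,\pi)$ and every $T$. This gives (7) and the continuation to the upper half-plane. Replacing $F(\phi)$ by $F(-\phi)$ replaces $\tau$ by $-\tau$, which gives the lower half-plane. $\square$

For $F=1$ write $Z=Z^F$. By (6), $Z\to1$ as $z\to0$, uniformly in closed subsectors. Bounds of the form (6) are preserved under products and under composition with analytic functions [18]. Hence the sum over connected complexes, $\log Z$, and the normalized expectations $Z^F/Z$ are also the Borel sums of their series at small coupling.

## IV. Large orders

We now prove Theorem 2. We work at cutoff $\Lambda$ with uniform constants, and let $\Lambda\to\infty$ at the end.

Write $\phi=x+\phi'$, where $x$ is the constant mode. It is a standard Gaussian variable independent of $\phi'$. In an admissible coloring no leg has exactly one nontrivial label, so a nontrivial coloring involves at least three legs. Therefore

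$$V_\Lambda=x^5+x^2V_3(\phi')+xV_4(\phi')+V_5(\phi'),$$

with $V_k$ homogeneous of degree $k$.

The $L^2$ norms of the $V_k$ are bounded by $C\|V_\Lambda\|_2\le C$. By the Hermite expansion, the Hilbert–Schmidt norms of all their derivatives are also bounded in $L^2$. So there is a closed set of probability at least $1/2$ on which the $V_k$ and all their derivatives are bounded by $C$.

Let $r$ now be the distance from $\phi'$ to this set; it satisfies (12). Write $\phi'=y+h$, with $y$ in the set and $|h|=r$. Taylor expansion at $y$ gives

$$|V_k(\phi')|\le C(1+r)^k,\qquad|V_k(\phi')-V_k(h)|\le C(1+r)^{k-1}.$$

By (3) and (A2), the eigenvalues of $Q$ on nonconstant modes are at most $1/4$. Applying (A1) to (1) gives $|V_\Lambda(x+h)|\le(x^2+r^2/16)^{5/2}$. Hence

$$|V_\Lambda(\phi)|\le\Big(\sqrt{x^2+r^2/16}+C\Big)^5.\tag{23}$$

Let $n$ be even and $m=5n$. For a small $\delta>0$, put $\Omega=\{|x|\ge\sqrt m/2,\ r\le\delta\sqrt m\}$.

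*Outside $\Omega$.* With $X=x/\sqrt m$ and $Y=r/\sqrt m$, consider

$$\Big(\sqrt{X^2+Y^2/16}+\epsilon\Big)\,e^{1/2-\beta(X^2+Y^2)/2}.$$

For $\epsilon=0$ and $\beta=1$ its maximum is $1$, attained only at $(\pm1,0)$. So for some $\epsilon>0$ and $\beta<1$ it is bounded outside $\Omega$ by a number $\rho<1$. By (23), for large $m$, both $V_\Lambda^n$ and $x^m$ are at most

$$(m/e)^{m/2}\rho^m\,e^{\beta(x^2+r^2)/2}$$

there. The last factor has bounded expectation, and $(m-1)!!\sim\sqrt2\,(m/e)^{m/2}$. This region therefore contributes an exponentially small fraction of $(m-1)!!$.

*Inside $\Omega$.* Write $V_\Lambda^n=x^m(1+U)^n$, with $U=\sum_{k=3}^5x^{-k}V_k$. For small $\delta$ and large $n$,

$$n|U|\le Cn^{-1/2}(1+r)^3\le(1+r)^2/4.$$

Since $|(1+U)^n-1-nU|\le n^2U^2e^{n|U|}$, we get

$$(1+U)^n=1+nx^{-3}V_3+O\big(n^{-1}(1+r)^6e^{(1+r)^2/4}\big).$$

Multiply by $x^m$ and integrate over $\Omega$. The second term is odd in $x$ and drops out. The error contributes $O(1/n)\,\mathbb E[x^m]$, by independence and (12). Since $\mathbb E[x^m]=(m-1)!!$, the asymptotic formula follows.

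Stirling's formula now gives the radius $\tau_*$. For $F=1$ the Borel transform is even and has nonnegative coefficients, so Pringsheim's theorem places singularities at $\pm\tau_*$. $\square$

Every coloring contributes a nonnegative amount to (5) [19], and the trivial coloring contributes $1$. Theorem 2 thus says that foams with any nonzero spin carry a fraction $O(1/n)$ of the weight at order $n$. This is a version, for the sum over complexes, of the spin-zero dominance observed numerically on a fixed triangulation in [5].

## V. Conclusion

The Perez–Rovelli field theory exists without a cutoff, and its spin foam expansion determines it through (7). The set of summability directions cannot be enlarged, by Theorem 2.

Real couplings lie inside $\mathcal S$. For these, summation from the two sides of the real axis gives complex conjugate values of $Z$. Optimizing $N$ in (6) shows that they differ by $O(e^{-b|\lambda|^{-2/3}})$ for some $b>0$.

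The sum treated here contains all Feynman diagrams, including those that are not dual to manifolds. We have not addressed the classical limit or the Lorentzian model. The contour argument rests on the estimates (8)–(10), so it applies to other quintic vertices for which they can be verified.

## Appendix: Some lemmas

We use two standard facts. The first is the generalized Cauchy–Schwarz inequality [20]. If every index, or integration variable, occurs in exactly two of the factors $f_a$, then

$$\Big|\sum\prod_af_a\Big|\le\prod_a\|f_a\|_2.\tag{A1}$$

The second follows from the Clebsch–Gordan rule. For every ordering of an admissible quadruple,

$$I(d_1,d_2,d_3,d_4)\le d_1,\qquad|d_1-d_2|<d_3+d_4,\qquad\sum_dI(d,d_2,d_3,d_4)\le d_3d_4.\tag{A2}$$

The last sum counts the irreducible summands of a triple tensor product of $SU(2)$ representations.

**Lemma 1.** *With $d_{\max}=\max d_{ab}$, we have $|\mathcal B(\mathbf d)|\le C(\log2d_{\max})^3/d_{\max}$.*

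**Proof.** We combine an operator bound with Christensen's spanning tree method [8]. Write $\chi_{ab}=\chi_{d_{ab}}(x_a,x_b)$ and assume $d_{12}=d_{\max}$. By (2), the operator with kernel $\chi_{12}$ has norm $1/d_{12}$. For $a=1,2$, regard $f_a=\chi_{a3}\chi_{a4}\chi_{a5}$ as a function of $x_a$. The integral over $x_1,x_2$ is at most $(\|f_1\|_2^2+\|f_2\|_2^2)/2d_{12}$ in modulus.

By symmetry it suffices to bound

$$\int f_1^2\,|\chi_{34}\chi_{45}\chi_{35}|=\int|\chi_{13}\chi_{14}\chi_{45}|\,|\chi_{14}\chi_{15}\chi_{35}|\,|\chi_{15}\chi_{13}\chi_{34}|,$$

where the integral is over $x_1,x_3,x_4,x_5$. Each of the three factors is a product along a path, so its $L^3$ norm factorizes. Hölder's inequality bounds the integral by a product of nine norms $\|\chi_d\|_3$. Finally,

$$\|\chi_d\|_3^3=\frac2\pi\int_0^\pi\frac{|\sin d\vartheta|^3}{\sin\vartheta}\,d\vartheta\le C\log2d.\qquad\square$$

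In particular,

$$|c(\mathbf d)|\le C\,d_{\max}^{-1/8}\,\bar c(\mathbf d),\qquad\bar c(\mathbf d)=d_{\max}^{-3/4}\prod_aI_a^{1/2}\prod_{a<b}d_{ab}^{-2}\le1.\tag{A3}$$

**Lemma 2.** *For every closed diagram with $n$ vertices, degenerate or not,*

$$\sum_{(d_f)}\prod_fd_f^2\prod_v\bar c(\mathbf d_v)\le C^n.$$

*In particular, all the amplitudes (5) converge absolutely.*

**Proof.** Let $k_f$ be the length of the face $f$, that is, its number of strands. The summand equals

$$\prod_fd_f^{2-2k_f}\prod_eI_e\prod_vd_{\max}(v)^{-3/4}.$$

A face of length one consists of a wedge $ab$ and a strand of an edge joining legs $a$ and $b$ of the same vertex. Call such an edge *special*. It carries exactly one face of length one.

Call a face *exceptional* if it has length two and both its strands lie on special edges. These edges are loops at one vertex $v$. They are distinct, since otherwise the face would use the wedge of the face of length one. If they join legs $1,2$ and legs $3,4$, the face uses two of the wedges $13,14,23,24$. So $v$ has at most two exceptional faces, and we bound $d_{\max}(v)^{-3/4}$ by the product of $d_f^{-3/8}$ over them. At all other vertices we bound this factor by $1$.

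Now sum over the faces of length one. By (A2), each special edge gives at most a factor $d^{2/3}$ for each of its three other strands. Every other edge gives at most $d^{1/4}$ per strand. The total exponent of a remaining $d_f$ is then at most

- $2-2k_f+\frac23k_f\le-2$, if $k_f\ge3$;
- $-2+\frac23+\frac14=-\frac{13}{12}$, if $k_f=2$ and $f$ is not exceptional;
- $-2+\frac43-\frac38=-\frac{25}{24}$, if $f$ is exceptional.

At most $5n$ faces remain, so the sum is at most $\zeta(25/24)^{5n}$. $\square$

**Lemma 3.** *The bounds (8) and (9) hold.*

**Proof.** Let $c_\nu$ be the maximum of $|c|$ on $\nu$. By (A3), $c_\nu\le C2^{-|\nu|/8}=Cu_\nu^{-5}$, and (A1) gives (8).

By Wick's theorem, $\mathbb E\,T_\nu(\phi,\dots,\phi)^2$ is a fixed finite combination of closed two-vertex diagrams with both colorings restricted to $\nu$. The same is true of $\mathbb E\,q_{\nu a}^2$, because the squared norm joins the two free legs by the symmetrizer, which is the propagator. By (A3) and Lemma 2, each such diagram is at most $C2^{-|\nu|/4}=Cu_\nu^{-10}$. $\square$

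**Lemma 4.** *We have $D_{\nu a}\,\mathbb E\,p_{\nu a}\le C(1+|\nu|)^{1/2}\,2^{-3|\nu|/8}$. In particular (10) holds.*

**Proof.** Take $a=1$, and let $L_1\ge L_2\ge L_3\ge L_4$ be the numbers $\ell_{1b}$ in decreasing order.

*Step 1: the Gaussian supremum.* Put unit vectors $\phi_2,\dots,\phi_5$ on the other legs, and fix the six indices $i_{bb'}$ with $b,b'\ge2$. Let $\mathbf d'$ be their six labels. Each $\phi_b$ reduces to a vector $v_b$ in the index $i_{1b}$. The sum over the four indices $i_{1b}$ is a four-linear form $W_{\mathbf d'}(v_2,\dots,v_5)$, with coefficients $c(\mathbf d)\phi_{i_{12}i_{13}i_{14}i_{15}}$.

By (A1), the sum of $\prod_b|v_b|$ over the six fixed indices is at most $1$. Hence

$$p_{\nu1}(\phi)\le\max_{\mathbf d'}\ \sup_{|v_b|=1}|W_{\mathbf d'}(v_2,\dots,v_5)|.$$

Each $v_b$ lies in a space of dimension at most $M=2^{3L_1+3}$. Its unit sphere has a $\frac18$-net with at most $17^M$ points. By four-linearity, the supremum is at most twice the maximum over these nets. Each value of $W_{\mathbf d'}$ on unit vectors is a centered Gaussian variable of variance at most $c_\nu^2$, and there are at most $2^{6|\nu|}$ choices of $\mathbf d'$. The expected maximum modulus of $N$ such variables is at most $c_\nu\sqrt{2\log2N}$. Therefore

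$$\mathbb E\,p_{\nu1}\le C\,c_\nu\,2^{3L_1/2}(1+|\nu|)^{1/2}.\tag{A4}$$

*Step 2: level graphs.* For $t=1,\dots,|\nu|$, let $G_t$ be the nonempty graph on the five legs whose links are the wedges with $\ell_{ab}\ge t$. Let $\omega_t$ be the sum of its degrees, with each degree $4$ counted as $7/2$. From (A3) and $I_a\le\min_bd_{ab}$,

$$\log_2c_\nu\le C-\sum_t\big(\tfrac78+\omega_t\big).\tag{A5}$$

*Step 3: counting modes.* On leg 1, choose first the three labels with scales $L_2,L_3,L_4$. By (A2), the remaining label then has at most $C2^{L_3}$ values. So the number of quadruples is at most $C2^{L_2+2L_3+L_4}$. Each contributes at most $C2^{2(L_1+L_2+L_3+L_4)}$ to $D_{\nu1}$. Hence

$$\log_2D_{\nu1}\le C+\sum_t\delta_t,\tag{A6}$$

where $\delta_t=0,2,5,9,12$ when leg 1 has degree $0,1,2,3,4$ in $G_t$.

One case needs a better count. Call $G_t$ a *bowtie* if it consists of two triangles that meet only at leg 1. The graphs are nested, so the bowtie levels, if any, form an interval $t_0<t\le t_0+k$ on which the graph is constant. Let its triangles be $123$ and $145$. Then $\ell_{24},\ell_{25},\ell_{34},\ell_{35}\le t_0$ and $L_4\ge t_0+k$.

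Applying (A2) at legs 2 and 3 gives $|d_{12}-d_{13}|\le2^{t_0+3}$. Legs 4 and 5 give the same bound for $|d_{14}-d_{15}|$. In each of these two pairs choose first the label with the smaller scale. The number of quadruples is then at most

$$C\,2^{L_2+L_4+2t_0}\le C\,2^{L_2+2L_3+L_4-2k}.$$

Thus (A6) remains true with $\delta_t=10$ at the bowtie levels.

*Step 4: the total exponent.* Since $L_1\le|\nu|$, the bounds (A4)–(A6) give

$$\log_2\frac{D_{\nu1}\,\mathbb E\,p_{\nu1}}{(1+|\nu|)^{1/2}}\le C+\sum_{t=1}^{|\nu|}\Big(\delta_t+\frac32-\frac78-\omega_t\Big).$$

By (A2), the two largest scales on any leg differ by at most $2$. So at most ten levels have a leg of degree one, and they contribute a bounded amount. At the other levels we have:

| Degree of leg 1 | $\delta_t$ at most | $\omega_t$ at least | Summand at most |
|---|---|---|---|
| $0$ or $2$ | $5$ | $6$ | $-3/8$ |
| $3$ | $9$ | $10$ | $-3/8$ |
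| $4$, bowtie | $10$ | $23/2$ | $-7/8$ |
| $4$, not a bowtie | $12$ | $13$ | $-3/8$ |

The bounds on $\omega_t$ are obtained as follows.

- A nonempty graph with no leg of degree one has at least three legs of degree at least two. This gives the first row.
- Suppose leg 1 has degree three. If no leg has degree four, the degree sum is even and at least $9$, hence at least $10$. Otherwise $\omega_t\ge3+\frac72+6$.
- Suppose leg 1 has degree four, so that all other degrees are at least two. If they all equal two, the graph is a bowtie. If not, then by parity either two of them equal three, or one equals four. In both cases $\omega_t\ge13$.

Summing over $t$ proves the lemma. $\square$
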